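\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Un}{\mathrm U}
\newcommand{\uN}{\mathfrak u(N)}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ii}{\mathrm i}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Wc}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Free energies for the unitary Brownian motion:\\ optimal domains and infinite volume}
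\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahlqvist proved that the Laplace transform of the trace of a polynomial in independent unitary Brownian motions converges, after normalization, on a small disc. We identify the simply connected domains on which this is true. They are those that the zeros of the Laplace transform eventually avoid, and on them the free energy has an expansion to all orders in $1/N^2$. We give an explicit radius, asymptotically optimal at small times, and an isoperimetric version for rectifiable loops under the planar Yang--Mills measure. For local potentials, we obtain a radius that depends neither on the number of Brownian motions nor on the time horizon. This yields the thermodynamic limit of the continuum Yang--Mills measure with a potential, uniformly in $N$.
\end{abstract}

\section{Introduction}

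Let $U_1,\dots,U_q$ be independent Brownian motions on $\Un(N)$, let $t\in\R_+^q$, and let $V=\sum_wV(w)w$ be a finite complex combination of words in $x_1^{\pm1},\dots,x_q^{\pm1}$. This paper is about the behavior, as $N\to\infty$, of the entire function
\[
Z_N(z)=\E\big[\exp\big(zN\Tr V(U_{1,t_1},\dots,U_{q,t_q})\big)\big].
\]
The main theorem of Dahlqvist \cite{Dah} provides a disc $D_r=\{|z|<r\}$ and two analytic functions $\varphi,\psi$ on it such that, locally uniformly,
\begin{equation}\label{mod}
e^{-N^2\varphi(z)}Z_N(z)\longrightarrow e^{\psi(z)}.
\end{equation}
The radius obtained there decays exponentially with the degree of $V$ and tends to zero with the size of the system, and the expansion stops after two terms. We address these three points.

\medskip
\noindent\textbf{Free energies of matrix models:} For Haar unitary matrices and small real potentials, the free energy converges \cite{CGM} and has an asymptotic expansion \cite{GN,Buc}; see \cite{PS} for Gaussian matrices and \cite{CN} for formal expansions. Complex parameters are considered in \cite{Nov} for the Harish-Chandra--Itzykson--Zuber and Br\'ezin--Gross--Witten integrals. For the first of these, it was observed in \cite{GGN} that the absence of zeros implies convergence at leading order. Our first result says that, for Brownian motions, zeros are the only obstruction at every order.

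\begin{thm}\label{A}
Let $\Omega\subset\C$ be a simply connected domain containing $0$. The following are equivalent.
\begin{itemize}
\item[(i)] Each compact subset of $\Omega$ is free of zeros of $Z_N$ for $N$ large enough.
\item[(ii)] There are analytic functions $\varphi,\psi$ on $\Omega$ such that \eqref{mod} holds locally uniformly on $\Omega$.
\item[(iii)] There are analytic functions $(F_g)_{g\ge0}$ on $\Omega$ such that, for every $h\geq0$, locally uniformly on $\Omega$,
\[
Z_N(z)=\exp\Big(\sum_{g<h}N^{2-2g}F_g(z)+O(N^{2-2h})\Big).
\]
\end{itemize}
\end{thm}

The best radius in \eqref{mod} is therefore exactly
\[
r^*(t,V)=\liminf_{N\to\infty}\ \inf\{|z|:Z_N(z)=0\}.
\]
To estimate it, let $\bar n_w(f)$ be the number of occurrences of $x_f^{\pm1}$ in $w$. Set $\|V\|_1=\sum_w|V(w)|$, $\la a,b\ra_t=\sum_ft_fa(f)b(f)$ and
\[
\Tc(v_1,\dots,v_m)=\sum_{T}\prod_{\{i,j\}\in T}\la v_i,v_j\ra_t,\qquad
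\tau_m=\frac1{m!}\sum_{w_1,\dots,w_m}\Tc(\bar n_{w_1},\dots,\bar n_{w_m})\prod_i|V(w_i)|,
\]
where $T$ runs over the trees on $\{1,\dots,m\}$. Let $\Rc(t,V)$ be the radius of convergence of $\sum_m\tau_mz^m$.

\begin{thm}\label{B}
No $Z_N$ vanishes on $D_{\Rc(t,V)}$, and
\begin{equation}\label{rad}
r^*(t,V)\ge\Rc(t,V)\ge\Big(e\|V\|_1\max_{V(w)\neq0}\|\bar n_w\|_t^2\Big)^{-1}.
\end{equation}
If $V$ has nonnegative coefficients and contains no inverse letter, then $\epsilon\,r^*(\epsilon t,V)\to\Rc(t,V)$ as $\epsilon\to0$. In particular, the constant $e$ cannot be lowered.
\end{thm}

On the disc given by the last term of \eqref{rad}, the convergence of $N^{-2}\log Z_N$ is proved in \cite[Section 5.1]{Dah}. The convergence \eqref{mod} is obtained there after replacing $\|V\|_1$ by $2\sum_w\lambda_t(w)|V(w)|$, with a weight $\lambda_t(w)\geq1$ that is exponential in the length of $w$.

\medskip
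\noindent\textbf{Yang--Mills measure on the plane:} Let $(H_l)$ be the $\Un(N)$ Yang--Mills holonomy field, indexed by rectifiable loops \cite{Dri,Lev10,Lev17}. For a complex function $V$ on loops with $\|V\|_1=\sum_l|V(l)|<\infty$, set
\[
Z_N(z)=\E\big[e^{zN\sum_lV(l)\Tr H_l}\big],\qquad
W_N(l;z)=\frac{\E\big[N^{-1}\Tr (H_l)\,e^{zN\sum_{l'}V(l')\Tr H_{l'}}\big]}{Z_N(z)}.
\]
In \cite[Section 6]{Dah}, the leading order is obtained under a summability condition involving the total length of the loops in the support of $V$. A bound on each length turns out to be enough for the whole expansion.

\begin{thm}\label{C}
If $V$ is supported by loops of length at most $L$, then Theorem \ref{A} holds for $Z_N$, and no $Z_N$ vanishes for
\[
|z|<\frac{4\pi}{e\,L^2\|V\|_1}.
\]
The constant $4\pi/e$ is optimal.
\end{thm}

\noindent\textbf{Infinite volume:} For a potential spread over a region $\Lambda$, the last radius is of order $1/|\Lambda|$. A classical cluster expansion gives a radius independent of $\Lambda$, but of order $N^{-2}$. Our main estimate, Theorem \ref{local}, is a version of Dahlqvist's theorem for local potentials whose radius is independent of $N$, of $q$ and of the time horizon. It has the following consequence.

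Let $\mathrm L_{p,L}$ be the set of loops of diameter at most $L$ made of at most $p$ arcs, along each of which both coordinates are monotone. Polygons and convex loops belong to such sets. Write $\|V\|_{\rm loc}=\sup_Q\sum_{l\cap Q\ne\emptyset}|V(l)|$, where $Q$ runs over the closed unit squares of the integer grid.

\begin{thm}\label{D}
For all $p$ and $L$, there is $r>0$ with the following property. Let $V$ be supported by $\mathrm L_{p,L}$, with $\|V\|_{\rm loc}\le1$. Let $N\ge16$, $z\in D_r$, $h\ge0$, and let $l\in\mathrm L_{p_0,L_0}$ for some $p_0,L_0$.
\begin{itemize}
\item[(i)] If $\|V\|_1<\infty$, then $Z_N(z)\ne0$. There are analytic functions $F_g$ and $W^{(g)}(l;\cdot)$ on $D_r$, independent of $N$, such that
\[
\Big|\frac{\log Z_N(z)}{N^2}-\sum_{g<h}\frac{F_g(z)}{N^{2g}}\Big|\le\frac{C\|V\|_1}{N^{2h}},\qquad
\Big|W_N(l;z)-\sum_{g<h}\frac{W^{(g)}(l;z)}{N^{2g}}\Big|\le\frac{C'}{N^{2h}}.
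\]
Here $C$ depends only on $p,L,h$, and $C'$ only on $p,L,h,p_0,L_0$.
\item[(ii)] In general, restrict $V$ to the loops contained in $\Lambda=[-\lambda,\lambda]^2$. As $\lambda\to\infty$, $W_N(l;z)$ converges uniformly in $N$ and $z$. So does $|\Lambda|^{-1}N^{-2}\log Z_N(z)$, if $V$ is invariant under $\mathbb Z^2$. These limits have expansions in $N^{-2}$ to all orders, uniformly on $D_r$. In particular, the limits in $N$ and $\lambda$ commute.
\end{itemize}
\end{thm}

The closest earlier results that are uniform in $N$ and in the volume concern lattice models at real strong coupling, for the Wilson action \cite{Cha,SZZ} and for the heat kernel action \cite{Lem}. There the reference measure is a product of Haar measures. In Theorem \ref{D} there is no lattice, and the loops of the potential may be dense in the plane.

Two questions are left open. We do not compute $r^*(t,V)$ at a fixed time, and we do not claim that $\Rc(t,V)$ is sharp at large times. Nor do we know whether Theorem \ref{D} holds for all loops of bounded length, without a bound on the number of monotone arcs.

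\medskip
\noindent\textbf{Organisation of the paper:} Section \ref{s2} fixes conventions and recalls what we use from \cite{Dah}. Theorems \ref{A} and \ref{B} are proved in Section \ref{s3}. Section \ref{s4}, which is independent of Section \ref{s3}, contains the estimate for local potentials. Section \ref{s5} gives the applications to the Yang--Mills measure.

\section{Unitary Brownian motion and cumulants of traces}\label{s2}

\subsection{Conventions}

We write $\tr=N^{-1}\Tr$, and $\|\cdot\|$ for the operator norm. Let $(e_\alpha)$ be an orthonormal basis of $\uN$ for $\la A,B\ra=-N\Tr(AB)$. For every $A\in M_N(\C)$,
\begin{equation}\label{cas}
\sum_\alpha e_\alpha Ae_\alpha=-\tr A,\qquad \sum_\alpha N\Tr(Ae_\alpha)e_\alpha=-A,\qquad
\sum_\alpha[e_\alpha,[A,e_\alpha]]=2(A-\tr A).
\end{equation}
Set $X_AF(U)=\frac d{d\tau}F(Ue^{\tau A})|_{\tau=0}$ and $\Delta=\sum_\alpha X_{e_\alpha}^2$. As in \cite{Dah}, the Brownian motion starts from the identity and has generator $\Delta/2$.

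\subsection{Known estimates on the cumulants}

Evaluate words at $(U_{1,t_1},\dots,U_{q,t_q})$ and set
\[
\Phi_N(w_1,\dots,w_m)=N^{m-2}C_m(\Tr w_1,\dots,\Tr w_m),
\]
where $C_m$ is the classical cumulant. Let $n_w(f)$ be the number of occurrences of $x_f$ in $w$ minus that of $x_f^{-1}$.

\begin{prop}[{\cite[Sections 3.2, 4 and 6.9]{Dah}}]\label{known}
Let $w_1,\dots,w_m$ be words.
\begin{itemize}
\item[(a)] There is an entire function $u\mapsto\Phi(w_1,\dots,w_m;u)$ that equals $\Phi_N(w_1,\dots,w_m)$ at $u=N^{-2}$ and is bounded on $D_1$ by $\exp(\frac12\|\sum_i\bar n_{w_i}\|_t^2)$.
\item[(b)] $|\Phi_N(w_1,\dots,w_m)|\le\Tc(\bar n_{w_1},\dots,\bar n_{w_m})$.
\item[(c)] At time $\epsilon t$, $\Phi_N(w_1,\dots,w_m)=(-\epsilon)^{m-1}\Tc(n_{w_1},\dots,n_{w_m})+O(\epsilon^m)$, uniformly in $N$.
\end{itemize}
\end{prop}

Point (a) is read off from the cut-and-join system of \cite{Dah}. This system writes $\Phi_N$ as a coordinate of $\exp(\mathsf L+N^{-2}\mathsf D)\varphi_0$, where $\varphi_0$ has entries in $\{0,1\}$ and $\mathsf L,\mathsf D$ are finite matrices independent of $N$. In each row, the moduli of the entries of $\mathsf L$ and $\mathsf D$ add up to at most $\sum_ft_f\big(\frac{\bar n(f)}2+\binom{\bar n(f)}2\big)=\frac12\|\bar n\|_t^2$, with $\bar n=\sum_i\bar n_{w_i}$. It suffices to replace $N^{-2}$ by $u$.

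Near $z=0$, we thus have
\begin{equation}\label{taylor}
N^{-2}\log Z_N(z)=\sum_{m\ge1}a_m(N^{-2})z^m,\qquad
a_m(u)=\frac1{m!}\sum_{w_1,\dots,w_m}\Phi(w_1,\dots,w_m;u)\prod_iV(w_i),
\end{equation}
and there is a constant $K$ such that
\begin{equation}\label{crude}
a_m\text{ is analytic on }D_1,\text{ with }|a_m|\le e^{Km^2}.
\end{equation}

\section{Free energy and zeros of the Laplace transform}\label{s3}

\subsection{An interpolation lemma}

The bound \eqref{crude} is far from summable. We use it only as a bound on an effective degree, in the spirit of the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}.

\begin{lem}\label{interp}
Let $A\ge1$ and $N_0\ge2$. Let $P(u)=\sum_gP_gu^g$ be analytic on $D_1$, with $|P|\le e^A$ and $|P(N^{-2})|\le1$ for all integers $N\ge N_0$. Then, for $h\ge0$ and $N\ge N_0$,
\[
|P_h|\le CA^{6h},\qquad \Big|P(N^{-2})-\sum_{g<h}P_gN^{-2g}\Big|\le CA^{6h}N^{-2h},
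\]
where $C$ depends only on $h$ and $N_0$.
\end{lem}

\begin{proof}
Let $T$ be the Taylor polynomial of $P$ of degree $d=N_0+\lceil2A\rceil$. For $|u|\le\frac12$, we have $|P-T|\le e^A2^{-d}\le1$. Set $M=4d^2$ and $J=[0,M^{-2}]$. Every point of $J$ is within $M^{-3}$ of a point $N^{-2}$ with $N\ge M$, at which $|T|\le2$. Markov's inequality $\|T'\|_J\le2d^2M^2\|T\|_J$ for the supremum norm gives $\|T\|_J\le2+\frac12\|T\|_J$.

Hence $\|T\|_J\le4$ and, by Markov's inequality again, $\|T^{(h)}\|_J\le4(32d^6)^h$. Cauchy's estimate gives $\|(P-T)^{(h)}\|_J\le h!\,4^h$. So $\|P^{(h)}\|_J\le Cd^{6h}$. This proves the first bound and, by Taylor's formula, the second one for $N\ge M$. If $N_0\le N<M$, then $d^6N^{-2}\ge1$, and each term on the left of the second bound is at most $C(d^6N^{-2})^h$.
\end{proof}

\begin{prop}\label{transfer}
Suppose that $f_N(\zeta)=\sum_{m\ge0}P_m(N^{-2})\zeta^m$ is analytic and bounded by $B$ on $D_1$ for $N\ge N_0\geq2$. Suppose that each $P_m$ is analytic on $D_1$, with $|P_m|\le Be^{K(m+1)^2}$. Then there are analytic functions $f^{(g)}$ on $D_1$ such that, for $\rho<1$, $h\ge0$ and $N\ge N_0$,
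\[
\sup_{D_\rho}\Big|f_N-\sum_{g<h}N^{-2g}f^{(g)}\Big|\le C(h,N_0,K,\rho)\,B\,N^{-2h}.
\]
\end{prop}

\begin{proof}
By Cauchy's estimate, $|P_m(N^{-2})|\le B$. Apply Lemma \ref{interp} to $P_m/B$, with $A=(K+1)(m+1)^2$. The resulting bounds are polynomial in $m$, so they can be summed against $\rho^m$.
\end{proof}

\subsection{The domain of the expansion}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (iii) implies (ii), which implies (i). Assume (i). Dilating a Riemann map, or the identity if $\Omega=\C$, we can exhaust $\Omega$ by increasing domains $\chi(D_1)$, where $\chi(0)=0$ and $\chi$ is injective and analytic near the closure of some $D_\rho$, $\rho>1$, with values in $\Omega$.

Fix such a map. For $N$ large, $f_N=N^{-2}\log (Z_N\circ\chi)$ is analytic on $D_\rho$, vanishes at $0$, and has real part at most $\|V\|_1\sup_{D_\rho}|\chi|$. By the Borel--Carath\'eodory inequality, $f_N$ is bounded on $D_1$ uniformly in $N$. Its $m$-th Taylor coefficient is $P_m(N^{-2})$, where
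\[
P_m(u)=\sum_{j\le m}a_j(u)\,[\zeta^m]\chi(\zeta)^j.
\]
Since $|[\zeta^m]\chi^j|\le\sup_{D_1}|\chi|^j$, the bound \eqref{crude} shows that Proposition \ref{transfer} applies. This gives (iii) on $\chi(D_1)$. The coefficients of an asymptotic expansion are unique, so the functions $F_g$ obtained on these domains agree.
\end{proof}

\subsection{The optimal radius at small times}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{known}(b), $|a_m(N^{-2})|\le\tau_m$. The series \eqref{taylor} thus converges on $D_{\Rc(t,V)}$. By analytic continuation, $Z_N$ is an exponential there and does not vanish. Cayley's formula gives
\[
\tau_m\le\frac{m^{m-2}}{m!}\|V\|_1^m\max_{V(w)\ne0}\|\bar n_w\|_t^{2m-2},
\]
with equality when $V$ is a monomial. This proves \eqref{rad}.

If $Z_N$ has no zero in $D_r$, then $\Re N^{-2}\log Z_N\le r\|V\|_1$ there, and Carath\'eodory's coefficient inequality gives $|a_m(N^{-2})|\le2\|V\|_1r^{1-m}$. Letting $N\to\infty$, we get
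\begin{equation}\label{cara}
|a_m(0)|\le2\|V\|_1\,r^{1-m}\qquad\text{for all }r<r^*(t,V).
\end{equation}
Let now $V$ have nonnegative coefficients and no inverse letter, so that $n_w=\bar n_w$ on its support. At time $\epsilon t$, Proposition \ref{known}(c) gives $a_m(0)=(-\epsilon)^{m-1}\tau_m+O(\epsilon^m)$, where $\tau_m$ is computed at time $t$. If $\epsilon r^*(\epsilon t,V)>\rho$ along a sequence $\epsilon\to0$, then \eqref{cara} yields $\tau_m\le2\|V\|_1\rho^{1-m}$ for all $m$. Hence $\rho\le\Rc(t,V)$. The reverse bound follows from $\Rc(\epsilon t,V)=\Rc(t,V)/\epsilon$.
\end{proof}

\begin{rmk}
By \eqref{cara}, $r^*(t,V)$ is finite unless $F_0$ is linear. So \eqref{mod} does not extend to the whole plane in general.
\end{rmk}

\section{An estimate uniform in the size of the system}\label{s4}

\subsection{Local words}

For a finite union $I\subset\R_+$ of bounded intervals, let $U_k(I)$ be the product, in chronological order, of the increments $U_{k,s}^{-1}U_{k,s'}$ over the components $[s,s']$ of $I$.

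\begin{dfn}
Let $2\le n\le j$ be integers. An \emph{$n$-local word of date $j$} is a product of at most $n$ factors, each of which is either \emph{short}, of the form $U_k(I)^{\pm1}$ with $I\subset[j-n,j]$, or \emph{long}, of the form $U_{k,j}^{\pm1}$. We require that the indices $k$ of any two factors differ by at most $n$, and that for each $k$ the long factors $U_{k,j}$ and $U_{k,j}^{-1}$ occur equally often.
\end{dfn}

Local words are words in independent Brownian increments. Their length in these increments is not bounded in terms of $n$.

\begin{thm}\label{local}
For every $n\ge2$ there is $r_n>0$ with the following property. Let $N\ge16$ and $q\geq1$. Let $\Wc$ be a finite family of $n$-local words, and $\Wc_{k,j}$ the subfamily of those of date $j$ with a factor of index $k$. Let $\mathcal V=\sum_{w\in\Wc}c_ww$, where
\[
\sum_{w\in\Wc_{k,j}}|c_w|\le1\qquad\text{for all }k,j.
\]
Then, for $|z|\le r_n$, we have $\E[e^{zN\Tr\mathcal V}]\ne0$. Moreover, for every $n_0$-local word $w_0$,
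\[
\big|\E[\tr(w_0)\,e^{zN\Tr\mathcal V}]\big|\le C(n,n_0)\,\big|\E[e^{zN\Tr\mathcal V}]\big|.
\]
\end{thm}

We follow the conditional partition function backwards in time, as in the Hamilton--Jacobi approach to cluster expansions \cite{BK}. Its logarithmic gradient is a complex drift, which pushes the Brownian motions away from $\Un(N)$ at a small but constant rate. A restoring force is therefore needed. It comes from Lemma \ref{trade}: on holomorphic functions, one may add an imaginary drift at the price of an imaginary noise, whose cost is quadratic. This is an infinitesimal relative of the coupling by parallel transport \cite{Ken}.

In the rest of this section, we assume that all $c_w$ are nonzero, and $C$ denotes constants that depend only on $n$.

\subsection{A complexified Markov process}

Call \emph{slot} each occurrence $a$ of a short factor $U_{k_a}(I_a)^{\pm1}$ in a word of $\Wc$ or in $w_0$, and let $j_a$ be the date of that word. The \emph{birth time} $i_a$ and the \emph{mass} $m_a$ are $j_a-n$ and $|c_w|$ for a slot of $w\in\Wc$. They are $j_a-n_0$ and $1/n_0$ for a slot of $w_0$. The slots of a given index born at a given time have total mass at most $n+1$.

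During the time interval $[j-1,j]$, the slots with $i_a<j\le j_a$ are \emph{alive}. A \emph{state} is then a family
\[
\xi=\big((G_k)_{k\le q},(M_a)_{a\text{ alive}}\big),\qquad G_k\in\mathrm{PGL}_N(\C),\quad M_a\in\mathrm{GL}_N(\C).
\]
Between two times $s<s'$ of this interval, the state evolves by
\[
G_k\mapsto G_kU_k([s,s']),\qquad M_a\mapsto M_aU_{k_a}(I_a\cap[s,s']).
\]
Each integer time $j\ge1$ is split into $j^-$ and $j^+$. The passage $\pi_j$ from one to the other deletes the slots of date $j$ and creates those born at $j$, with value $1$. The \emph{jump} of a function $u$ at $j$ is $u(j^-,\xi)-u(j^+,\pi_j\xi)$.

A local word $w$ of date $j$ defines a holomorphic function $w(\xi)$ of the state at time $j^-$. It is well defined on $\mathrm{PGL}_N(\C)$ because the long factors are balanced. If the process starts at time $0$ from the state $\mathbf 1$ whose components are all the identity, we recover the original word. Let $\E_{s,\xi}$ refer to the process started from $\xi$ at time $s$, and set
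\[
Z(s,\xi)=\E_{s,\xi}\exp\Big(zN\sum_{j:\,j^-\ge s}\ \sum_{w\in\Wc\text{ of date }j}c_w\Tr w\Big).
\]
This function is holomorphic in $(\xi,z)$ and piecewise smooth in $s$. It equals $1$ after the last date, and $Z(0,\mathbf1)=\E[e^{zN\Tr\mathcal V}]$.

A slot is \emph{active} at time $s$ if it is alive and $s\in I_a$. For $A\in M_N(\C)$, let $X^k_A$ be the real vector field whose flow multiplies on the right by $e^{\tau A}$ both $G_k$ and the active slots of index $k$. We have $[X_A^k,X^k_B]=X^k_{[A,B]}$, and $X^k_{\ii A}=\ii X^k_A$ on holomorphic functions. Outside finitely many times, $Z$ solves
\begin{equation}\label{heat}
\partial_sZ+\frac12\sum_{k,\alpha}(X^k_{e_\alpha})^2Z=0,
\end{equation}
and $Z(j^-,\xi)=\exp\big(zN\sum_{w\text{ of date }j}c_w\Tr w(\xi)\big)Z(j^+,\pi_j\xi)$.

Where $Z\neq0$, define the matrix $\Gamma_k$ by $X_A^kZ=N\Tr(A\Gamma_k)Z$. Define $\Theta_k$ and $\Theta_a$ in the same way, from the derivatives along the \emph{left} multiplications $G_k\mapsto e^{\tau A}G_k$ and $M_a\mapsto e^{\tau A}M_a$. Then
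\begin{equation}\label{gamma}
\Gamma_k=G_k^{-1}\Theta_kG_k+\sum_{a\text{ active},\ k_a=k}M_a^{-1}\Theta_aM_a.
\end{equation}
If $Y$ is another holomorphic solution of \eqref{heat}, then by \eqref{cas} the quotient $u=Y/Z$ satisfies $\Lc u=0$, where
\[
\Lc u=\partial_su+\frac12\sum_{k,\alpha}(X^k_{e_\alpha})^2u-\sum_kX^k_{\Gamma_k}u .
\]
Left multiplications commute with the fields $X_A^k$. Hence $\Lc\Theta_k=\Lc\Theta_a=0$.

\subsection{A Lyapunov function}

We need a smooth substitute for the operator norm whose Laplacian is bounded uniformly in $N$. We use a variant of the barrier functions of \cite{BSS}:
\[
b(M)=\min_{\eta>\log\|M\|^2}\big\{\eta-\tr\log(1-e^{-\eta}M^*M)\big\},\qquad M\in\mathrm{GL}_N(\C).
\]
Let $\eta$ be the minimizer, and set $Q=e^{-\eta}M^*M$ and $P=Q(1-Q)^{-1}$.

\begin{lem}\label{barrier}
The function $b$ is smooth and depends only on the singular values. It satisfies $b(\lambda M)=b(M)+2\log|\lambda|$ and $\|M\|^2\le e^{b(M)}\le4\|M\|^2$. We have $P\ge0$ and $\tr P=1$. For $H$ Hermitian, the derivatives of $b(Me^{\tau H})$ at $\tau=0$ satisfy
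\[
b'=2\tr(HP),\qquad b''\le4\tr\big(HPH(1+P)\big).
\]
The nonnegative quadratic forms $(2\tr HP)^2$ and $4\tr(HPH(1+P))$ have traces at most $4$ and $8$ in the basis $(\ii e_\alpha)$.
\end{lem}

\begin{proof}
The expression to be minimized has positive second derivative in $\eta$ and tends to infinity at both ends. So the minimizer is unique and smooth, and it is characterized by $\tr P=1$. The upper bound on $b$ is obtained with $e^\eta=2\|M\|^2$, and the lower bound is clear.

Freezing $\eta$ gives $b(Me^{\tau H})\le\eta-\tr\log(1-Qe^{2\tau H})$, with equality at $\tau=0$. Differentiating the right-hand side gives the claims on $b'$ and $b''$. By \eqref{cas}, the two traces are $4N^{-3}\Tr P^2\le4$ and $4\tr(P)\tr(1+P)=8$.
\end{proof}

The lemma applies to $b(M^{-1})=b((M^*)^{-1})$, with $H$ replaced by $-H$. We write $Q^\pm,P^\pm$ for the matrices attached to $M$ and $(M^*)^{-1}$; they are all functions of $M^*M$. Set $|M|=\max(\|M\|,\|M^{-1}\|)$, $\cond G=\|G\|\,\|G^{-1}\|$ and
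\[
\phi(G)=b(G)+b(G^{-1}),\qquad \omega(M)=e^{nb(M)}+e^{nb(M^{-1})}.
\]
The function $\phi$ is defined on $\mathrm{PGL}_N(\C)$. Let $\kappa=n^2+1$ and $C_0=(n+1)e^{\kappa n}\omega(1)$. For $s\in[j-1,j]$, define
\[
\Psi_k(s,\xi)=e^{\phi(G_k)}+\sum_{a\text{ alive},\ k_a=k}m_ae^{\kappa(i_a+n-s)}\omega(M_a)+C_0(s-j+1).
\]
This function has the following four properties.
\begin{itemize}
\item[(P1)] $\Psi_k(j^+,\pi_j\xi)\le\Psi_k(j^-,\xi)$. Indeed, the new slots contribute at most $C_0$.
\item[(P2)] Along the evolution, whatever the unitary increments, $\Psi_k$ exceeds its initial value by at most $(n+2)C_0$. Indeed, $\phi$ and $\omega$ are unchanged, and the slots of index $k$ alive at a given time have at most $n+1$ different birth times.
\item[(P3)] $X_A^k\Psi_k=0$ for $A\in\uN$, and $|X_A^k\Psi_k|\le2n\|A\|\Psi_k$ for all $A$.
\item[(P4)] Both $(\cond G_k)^2$ and $\sum m_a|M_a|^{n+2}$ are at most $\Psi_k$, the sum being over the alive slots of index $k$ of the words of $\Wc$.
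\end{itemize}

\begin{lem}\label{lyap}
Let $\theta=1/64$. There is $C_1$, depending only on $n$, such that the following holds at every point $(s,\xi)$ and for every $k$. There is an antisymmetric operator $S$ on $\uN$ such that $X^k_{\ii SA}\Psi_k=0$ at this point for all $A\in\uN$ and, with $B=\sum_\alpha[e_\alpha,Se_\alpha]$,
\begin{equation}\label{drift}
\Big(\partial_s+\frac12X^k_{\ii B}+\frac12\sum_\alpha(X^k_{\ii Se_\alpha})^2-X^k_\Gamma\Big)\Psi_k\le-\theta\Psi_k+C_1
\end{equation}
for every matrix $\Gamma$ with $\|\Gamma\|\le\theta/8$.
\end{lem}

\begin{proof}
Let $P^\pm$ be attached to $G_k$, let $\sigma=\operatorname{sign}(P^+-P^-)$, and set $Y=\ii\theta\sigma\in\uN$. Choose a unit vector $\nu\in\uN$ such that the linear form $A\mapsto X^k_{\ii A}\Psi_k$ vanishes on $\nu^\perp$. Let $\Pi$ be the orthogonal projection on $\nu^\perp$, and set $S=\Pi\circ\ad Y\circ\Pi$. This operator is antisymmetric, has range in $\nu^\perp$, and has norm at most $2\theta$. From
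\[
SA=[Y,A]-\la\nu,A\ra[Y,\nu]+\la[Y,\nu],A\ra\nu
\]
and \eqref{cas}, we get $B=2(Y-\tr Y)-2[\nu,[Y,\nu]]$. Since $\|\nu\|^2\le1/N\le1/16$,
\[
\tfrac12\ii B=-\theta(\sigma-\tr\sigma)+E,\qquad\|E\|\le\theta/4 .
\]
We shall also use that, for a nonnegative quadratic form $\mathsf q$ on $\uN$,
\[
\tfrac12\sum_\alpha\mathsf q(Se_\alpha)\le2\theta^2\sum_\alpha\mathsf q(e_\alpha).
\]
Denote by $\mathcal D$ the operator on the left of \eqref{drift}. We apply it to each term of $\Psi_k$.

By Lemma \ref{barrier}, $X_H\phi=2\tr(H(P^+-P^-))$ for $H$ Hermitian, and $|X_A\phi|\le4\|A\|$ for all $A$. Moreover, $e^{-\phi}X_H^2e^\phi$ is bounded above by a nonnegative quadratic form of trace at most $32$. As $\tr(P^+-P^-)=0$, this gives
\[
e^{-\phi}\mathcal De^\phi\le-2\theta\tr|P^+-P^-|+\theta+64\theta^2+\tfrac12\theta=\theta\big(\tfrac52-2\tr|P^+-P^-|\big).
\]
Suppose that $\cond G_k\ge9$. The product $Q^+Q^-$ is a scalar at most $1/81$. On each common eigenvector, one of $Q^\pm$ is thus at most $1/9$, and one of $P^\pm$ is at most $1/8$. Hence
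\[
\tr|P^+-P^-|=2-2\tr\min(P^+,P^-)\ge7/4,
\]
and $\mathcal De^\phi\le-\theta e^\phi$. If $\cond G_k<9$, then $e^\phi\le16\cdot81$. In both cases, $\mathcal De^\phi\le-\theta e^\phi+C$.

For an active slot, the same estimates give
\[
\mathcal D\omega\le\big(5n\theta+2\theta^2(8n+4n^2)\big)\omega\le n^2\omega,
\]
whereas $\mathcal D\omega=0$ for an inactive one. By the choice of $\kappa$, each term $T$ of the sum over slots satisfies $\mathcal DT\le-T$. The last term of $\Psi_k$ is at most $C_0$ and has derivative $C_0$. Adding up proves \eqref{drift}.
\end{proof}

\subsection{A maximum principle}

In the next lemma, $k$ and $s$ are fixed and omitted.

\begin{lem}\label{trade}
Let $u$ be holomorphic and nonzero near $\xi$, and let $\beta$ be a smooth real function. Suppose that $\chi=\log|u|-\beta(\Psi)$ has a local maximum at $\xi$, and set $\lambda=\beta'(\Psi(\xi))$. Let $S$ be an antisymmetric operator on $\uN$ such that $X_{\ii SA}\Psi(\xi)=0$ for all $A\in\uN$, and let $B=\sum_\alpha[e_\alpha,Se_\alpha]$. Then, at $\xi$,
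\[
\Re\frac{\sum_\alpha X_{e_\alpha}^2u}{u}\le\lambda\Big(X_{\ii B}\Psi+\sum_\alpha X_{\ii Se_\alpha}^2\Psi\Big).
\]
\end{lem}

\begin{proof}
Let $f=\log u$. At $\xi$, we have $\Re X_Af=\lambda X_A\Psi$ for all $A\in M_N(\C)$. The real bilinear form $\mathcal Q(A,A')=X_AX_{A'}\chi(\xi)$ is symmetric and nonpositive on $M_N(\C)$. Let $A\in\uN$, and let $A'$ be in the range of $S$. Since $X_A\Psi$ vanishes identically, $X_{\ii A'}\Psi(\xi)=0$ and $f$ is holomorphic,
\begin{gather*}
\mathcal Q(A,A)=\Re X_A^2f,\qquad \mathcal Q(\ii A',A)=\Re(\ii X_{A'}X_Af),\\
\mathcal Q(\ii A',\ii A')=-\mathcal Q(A',A')-\lambda X_{\ii A'}^2\Psi\ge-\lambda X_{\ii A'}^2\Psi .
\end{gather*}
The antisymmetry of $S$ gives $\sum_\alpha X_{Se_\alpha}X_{e_\alpha}=-\frac12X_B$. Therefore
\[
0\ge\sum_\alpha\mathcal Q(e_\alpha+\ii Se_\alpha,e_\alpha+\ii Se_\alpha)\ge\Re\sum_\alpha X_{e_\alpha}^2f-\Re X_{\ii B}f-\lambda\sum_\alpha X^2_{\ii Se_\alpha}\Psi,
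\]
and $\Re X_{\ii B}f=\lambda X_{\ii B}\Psi$. Finally, $X_{e_\alpha}^2u/u=X_{e_\alpha}^2f+(X_{e_\alpha}f)^2$. The last term is nonpositive, because $\Re X_{e_\alpha}f=\lambda X_{e_\alpha}\Psi=0$.
\end{proof}

Fix $R>16+C_0$ with $\theta(R-1)\ge C_1+1$, and let $R'=R+1+(n+2)C_0$. Define
\[
\Oc_s(\rho)=\{\xi:\Psi_k(s,\xi)<\rho\text{ for all }k\},\qquad\Oc=\{(s,\xi):\xi\in\Oc_s(R')\}.
\]
Over a bounded time interval, $\Oc$ is relatively compact. Note that $\mathbf1\in\Oc_0(R)$. We say that $z$ is \emph{admissible} if $Z$ does not vanish on the closure of $\Oc$ for any parameter of the segment $[0,z]$, and if, at the parameter $z$,
\[
\gamma':=\max_k\sup_\Oc\|\Gamma_k\|\le\theta/8 .
\]

\begin{prop}\label{max}
Let $z$ be admissible, and let $\rho:[s_0,s_1]\to[R,R']$ be affine, with slope at least $-1$. Let $u$ be a bounded function on $\{(s,\xi):s_0\le s\le s_1,\ \xi\in\Oc_s(\rho(s))\}$. Suppose that it is holomorphic in $\xi$, piecewise smooth, and continuous except for jumps at integer times. Then
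\[
\sup_{\Oc_{s_0}(\rho(s_0))}|u|\le\sup_{\Oc_{s_1}(\rho(s_1))}|u|+(s_1-s_0)\sup|\Lc u|+\sum_j\sup|\text{jump of $u$ at }j|.
\]
The same holds for matrix-valued functions and the operator norm.
\end{prop}

\begin{proof}
The matrix case follows by testing against unit vectors. By (P1), it is enough to consider a time interval on which $u$ is smooth and the alive and active slots do not change. Let $h=\sup|\Lc u|$ and $\epsilon\in(0,1)$. Take a smooth nondecreasing function $\beta$ on $(-\infty,0)$ that vanishes on $(-\infty,-\epsilon]$ and tends to $+\infty$ at $0$. Set
\[
y(s)=\sup_{\Oc_{s_1}(\rho(s_1))}|u|+\epsilon+(h+\epsilon)(s_1-s),\qquad
\chi=\log|u|-\log y-\sum_k\beta(\Psi_k-\rho).
\]
Suppose that $\chi$ is positive somewhere. It then reaches its maximum at a point $(s,\xi)$ with $s<s_1$ and $\xi\in\Oc_s(\rho(s))$, where $|u|>y$. Let $\lambda_k=\beta'(\Psi_k-\rho)\ge0$ at this point. The condition $\partial_s\chi\le0$ and the first order condition in $\xi$ give
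\[
\Re\frac{\partial_su}u\le-\frac{h+\epsilon}y+\sum_k\lambda_k(\partial_s\Psi_k+1),\qquad
\Re\frac{X^k_{\Gamma_k}u}{u}=\lambda_kX^k_{\Gamma_k}\Psi_k .
\]
Apply Lemma \ref{trade} for each $k$, with the operator $S$ of Lemma \ref{lyap}. We obtain
\[
\Re\frac{\Lc u}u\le-\frac{h+\epsilon}y+\sum_k\lambda_k(-\theta\Psi_k+C_1+1)\le-\frac{h+\epsilon}y,
\]
because $\lambda_k>0$ implies $\Psi_k\ge R-1$. This contradicts $|\Lc u/u|\le h/y$. Thus $\chi\le0$, and we conclude by letting $\epsilon\to0$.
\end{proof}

\subsection{Bounds on the gradients}

We need the gradient estimate given by the Ricci curvature \cite{BE}, in operator norm. For a smooth function $F:\Un(N)\to\C$, set $\nabla F=\sum_\alpha(X_{e_\alpha}F)e_\alpha$.

\begin{lem}\label{ricci}
If $F$ is invariant under multiplication by scalars, then
\[
\sup\|\nabla e^{\tau\Delta/2}F\|\le e^{-\tau/4}\sup\|\nabla F\|.
\]
\end{lem}

\begin{proof}
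The matrix $J=\nabla e^{\tau\Delta/2}F$ is traceless and solves $\partial_\tau J=\frac12\Delta J$. The commutation relations and \eqref{cas} give $\sum_\alpha[e_\alpha,X_{e_\alpha}J]=J$ and $\sum_\alpha[e_\alpha,[e_\alpha,J]]=-2J$. Hence
\[
\partial_\tau J=\frac12\sum_\alpha\big(X_{e_\alpha}+\tfrac12\ad e_\alpha\big)^2J-\frac14J .
\]
Consider $e^{\tau/4}\Re\la v,J(U)v'\ra$ as a function of $U\in\Un(N)$ and of two unit vectors $v,v'\in\C^N$. It solves the heat equation for the sum of squares of the vector fields with flows $(Ue^{se_\alpha},e^{-se_\alpha/2}v,e^{-se_\alpha/2}v')$. Its maximum is therefore nonincreasing in $\tau$.
\end{proof}

\begin{lem}\label{grad}
Let $z$ be admissible, and set $\gamma=\max_k\sup_\Oc\|\Theta_k\|$. There is $C_2$, depending only on $n$, such that
\[
\gamma'\le C_2(\gamma+|z|),\qquad\gamma\le\tfrac12\gamma+C_2(|z|+\gamma\gamma').
\]
\end{lem}

\begin{proof}
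\emph{Step 1: jumps.} Let $\xi\in\Oc_{j^-}(R')$, and let $w\in\Wc$ have date $j$. By (P4) and the balance of the long factors, every cyclic rotation of $w(\xi)$ has norm at most $C\prod_{a\in w}|M_a|$. The slots of a word of $\Wc_{k,j}$ have indices within $n$ of $k$, so (P4) also gives
\begin{equation}\label{sum}
\sum_{w\in\Wc_{k,j}}|c_w|\Big(1+\sum_{a\in w}|M_a|^{n+2}\Big)\le C .
\end{equation}
The jump of $\Theta_k$ at $j$ is $z\sum_{w\in\Wc_{k,j}}c_w\,\partial_kw(\xi)$, where $\partial_kw$ is a signed sum of at most $n$ cyclic rotations of $w$. By \eqref{sum}, its norm is at most $C|z|$. For a slot $a$ of $w\in\Wc$, the function $\Theta_a$ has no jump between its birth and its date, and $\Theta_a(j_a^-,\xi)$ is $\pm zc_w$ times a cyclic rotation of $w(\xi)$. For the slots of $w_0$, $\Theta_a=0$.

\emph{Step 2: the first inequality.} Fix $(s_0,\xi^0)\in\Oc$, an index $k$ and a date $j$. Consider
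\[
u=\sum_a(M_a^0)^{-1}\Theta_aM_a^0,
\]
where $a$ runs over the slots of words of $\Wc$ that have index $k$ and date $j$ and are active at $s_0$. The matrices $M_a^0$ are the components of $\xi^0$ and are kept constant, so $\Lc u=0$. We have
\[
|M_a^0|^2\prod_{a'\in w}|M_{a'}|\le|M_a^0|^{n+2}+\sum_{a'\in w}|M_{a'}|^{n+2}.
\]
By Step 1, (P4) and \eqref{sum}, it follows that $\|u\|\le C|z|$ on $\Oc_{j^-}(R')$. Proposition \ref{max} gives $\|u(s_0,\xi^0)\|\le C|z|$. Summing over the $n$ possible dates and using \eqref{gamma} proves the first inequality.

\emph{Step 3: comparison with the evolution without potential.} Fix $(s_0,\xi^0)\in\Oc$ and $k$, and let $s_1=s_0+R'-R$. Apply Proposition \ref{max} to $\Theta_k$, with $\rho(s)=R'-(s-s_0)$. This gives
\begin{equation}\label{in}
\|\Theta_k(s_0,\xi^0)\|\le\sup_{\Oc_{s_1}(R)}\|\Theta_k\|+C|z|.
\end{equation}
Let $s_2$ be the least integer such that $\tau=s_2-n-s_1$ satisfies $Re^{-\tau/4}\le\frac12$. For $s\le s_2^+$, set
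\[
f(s,\xi)=\E_{s,\xi}\big[\log Z(s_2^+,\cdot)\big],\qquad v(s,\xi)=\E_{s,\xi}\big[\Theta_k(s_2^+,\cdot)\big].
\]
The logarithm is defined by continuity along $[0,z]$. By (P2), these functions are defined and holomorphic on $\Oc_s(R+1)$, and at all the states that the evolution can reach from there. At all these points, $\|v\|\le\gamma$. The function $v$ solves \eqref{heat} and has no jump, so $\Lc v=-\sum_{k'}X^{k'}_{\Gamma_{k'}}v$.

Let $\delta_0=(2n)^{-1}\log(1+1/R)$. By (P3), if we start from $\xi\in\Oc_s(R)$ and follow for unit time the field $\sum_{k'}X^{k'}_{A_{k'}}$, with all $\|A_{k'}\|\le\delta_0$, we stay in $\Oc_s(R+1)$. Take $A_{k'}=\zeta\Gamma_{k'}(s,\xi)$. Cauchy's estimate in the single complex variable $\zeta$ gives $\|\Lc v\|\le\gamma\gamma'/\delta_0$ on $\Oc_s(R)$. Since $\Theta_k-v$ vanishes at time $s_2^+$, Proposition \ref{max} with $\rho=R$ yields
\begin{equation}\label{cmp}
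\sup_{\Oc_{s_1}(R)}\|\Theta_k-v\|\le C(|z|+\gamma\gamma').
\end{equation}

\emph{Step 4: decay.} The slots on which $Z(s_2^+,\cdot)$ depends are born after time $s_2-n$. So, for $s\le s_2-n$, $f$ depends only on $(G_{k'})_{k'\leq q}$. Its derivative along $G_k\mapsto e^{\tau'A}G_k$ is $N\Tr(Av)$. Fix $\xi\in\Oc_{s_1}(R)$, and let $F(U)$ be the mean of $f(s_2-n,\cdot)$ when its $k$-th argument is $G_kU$ and the others have evolved from $\xi$ for a time $\tau$. The function $F$ is invariant under scalars. By \eqref{cas} and (P4),
\[
\|\nabla F\|\le\sqrt R\,\gamma,\qquad \nabla e^{\tau\Delta/2}F(1)=-G_k^{-1}v(s_1,\xi)G_k.
\]
Lemma \ref{ricci} gives $\|v(s_1,\xi)\|\le Re^{-\tau/4}\gamma\le\gamma/2$. With \eqref{in} and \eqref{cmp}, this proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\delta=\min(\theta/8,1/(4C_2))$. If $z$ is admissible and $\gamma'\le\delta$, then $\gamma$ is finite by compactness, and Lemma \ref{grad} gives $\gamma\le4C_2|z|$ and $\gamma'\le C_2(4C_2+1)|z|$. Choose $r_n$ so that the last quantity is at most $\delta/2$ for $|z|\le r_n$.

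Follow a ray from $z=0$, where $Z=1$. The conditions that $Z$ does not vanish on the closure of $\Oc$ and that $\gamma'<\delta$ are open in $z$. Suppose that they first fail at $z_*$, with $|z_*|\le r_n$. Before $z_*$, the function $u=\partial_zZ/Z$ solves $\Lc u=0$ and vanishes after the last date. Its jumps are bounded on $\Oc$ independently of $z$. By Proposition \ref{max}, $u$ is bounded on $\Oc$ by a constant that may depend on $N$ and $\mathcal V$, but not on $z$. Hence $|Z|$ stays bounded below on the closure of $\Oc$ up to $z_*$, and $\gamma'\le\delta/2$ at $z_*$ by continuity. This is a contradiction. So every $z$ with $|z|\le r_n$ is admissible, and $Z(0,\mathbf1)\neq0$.

Let $j$ be the date of $w_0$. For $s\le j^-$, let $Y(s,\xi)$ be defined as $Z(s,\xi)$, with an extra factor $\tr w_0$ in the expectation. The function $u=Y/Z$ solves $\Lc u=0$ and has no jump. At time $j^-$ it equals $\tr w_0(\xi)$, which is bounded on $\Oc_{j^-}(R')$ by a constant $C(n,n_0)$. Proposition \ref{max} bounds $u(0,\mathbf1)$ by the same constant.
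\end{proof}

\section{Planar Yang--Mills measure}\label{s5}

\subsection{Lassos}

We use the following properties of the holonomy field; see \cite{Lev10,Lev17} and \cite[Section 6]{Dah}. Consider a finite connected graph embedded in the plane. Its reduced loops based at a vertex form a free group, whose rank is the number of bounded faces. A \emph{lasso} follows a path, goes once around a bounded face, and returns along the same path.
\begin{itemize}
\item[(Y1)] If a family of lassos, one for each bounded face $F$, is a basis of this group, then their holonomies are independent Brownian marginals at the times $|F|$.
\item[(Y2)] Each spanning tree of the dual graph defines such a basis. In it, a loop is conjugate to a word $w$ for which $\bar n_w(F)$ is the number of times that the loop crosses the branch of the tree joining $F$ to the unbounded face.
\item[(Y3)] If loops with a common base point converge uniformly and in length, their holonomies converge in probability. This applies to inscribed polygons whose mesh tends to zero.
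\end{itemize}
The law of the field is invariant under translations. By (Y1) and (Y3), the traces of two families of loops separated by a straight line are independent. As for words, we set $\Phi_N(l_1,\dots,l_m)=N^{m-2}C_m(\Tr H_{l_1},\dots,\Tr H_{l_m})$.

\subsection{An isoperimetric bound on the cumulants}

\begin{lem}\label{iso}
Let $l_1,\dots,l_m$ be rectifiable loops, and let $\ell$ be the sum of their lengths. Then
\[
|\Phi_N(l_1,\dots,l_m)|\le m^{-m}\Big(\frac{\ell^2}{4\pi}\Big)^{m-1}.
\]
Moreover, there is an analytic function $u\mapsto\Phi(l_1,\dots,l_m;u)$ on $D_1$, bounded by $e^{\ell^2/8\pi}$, that equals $\Phi_N(l_1,\dots,l_m)$ at $u=N^{-2}$ for $N\ge2$.
\end{lem}

\begin{proof}
Suppose first that the loops are polygons. We adapt L\'evy's bound on the maximal Amperean area \cite[Section 5]{Lev17}. Draw the loops in a connected graph, and weight each edge by the total number of times that they use it. Let $d(F)$ be the weighted distance from $F$ to the unbounded face in the dual graph, and choose a tree of shortest paths. By (Y2), the vectors $v_i=\bar n_{w_i}$ of the corresponding words add up to $d$.

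As a function on the plane, $d$ has compact support and total variation at most $\ell$, since its jump across an edge is at most the weight of that edge. The isoperimetric inequality, in the form of the sharp Sobolev inequality for functions of bounded variation, gives
\[
\|d\|_t^2=\int_{\R^2}d^2\le\frac{\ell^2}{4\pi},\qquad t=(|F|)_F .
\]
The second claim now follows from Proposition \ref{known}(a).

For the first one, we may take $m\ge2$. The Laplacian of the complete graph with weights $\la v_i,v_j\ra_t\geq0$ is nonnegative and has trace
\[
\|d\|_t^2-\sum_i\|v_i\|_t^2\le\Big(1-\frac1m\Big)\|d\|_t^2.
\]
By the matrix-tree theorem, $m\,\Tc(v_1,\dots,v_m)$ is the product of its $m-1$ largest eigenvalues. The inequality of arithmetic and geometric means gives $\Tc(v_1,\dots,v_m)\le m^{-m}\|d\|_t^{2m-2}$, and Proposition \ref{known}(b) concludes.

Inscribed polygons are shorter than the loops that they approximate. So both claims pass to the limit, by (Y3) and Vitali's theorem.
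\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{iso}, \eqref{taylor} and \eqref{crude} hold with loops in place of words. The proof of Theorem \ref{A} therefore applies unchanged. The lemma also gives
\[
|a_m(N^{-2})|\le\frac{m^{m-2}}{m!}\|V\|_1^m\Big(\frac{L^2}{4\pi}\Big)^{m-1},
\]
whence the zero-free disc. The holonomy of a circle of length $L$ is a Brownian marginal at time $L^2/4\pi$. By Theorem \ref{B}, the best radius for this single loop is equivalent to $4\pi/(eL^2)$ as $L\to0$.
\end{proof}

\subsection{Wilson loops as local words}

We use an axial gauge \cite{Dri} in each horizontal strip of height one.

\begin{lem}\label{strips}
Consider finitely many polygonal loops in a rectangle $(0,J)\times(0,q)$, with $J,q$ integers. Their traces have the same joint law as the traces of words $w_l$ in increments of $q$ independent Brownian motions, with the following property. Suppose that $l\in\mathrm L_{p,L}$, let $n=\lceil5p(L+2)\rceil$, and let $j$ be the least integer bounding the abscissae of $l$ from above. If $j\ge n$, then $w_l$ is $n$-local of date $j$. It has a factor of index $k$ only if $l$ meets $[j-L-1,j]\times[k-1,k]$.
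\end{lem}

\begin{proof}
Draw the loops and the horizontal lines of integer height. Add vertical lines through the integer abscissae, the corners, the endpoints of the monotone arcs and the intersection points. The strip $[0,J]\times[k-1,k]$ is then cut into columns, and each column into trapezoids, possibly triangles. Order these faces column by column from left to right, and from bottom to top in each column. Give them consecutive time intervals of lengths equal to their areas, and let $U_F$ be the increment of $U_k$ over the interval of $F$. If $x$ is the abscissa of a vertical line, the faces to its left fill the time interval $[0,x]$.

For a rightward edge $e$ of the closed strip $k$, set $h_k(e)=U_k(I)$, where $I$ is the union of the time intervals of the faces of that strip lying below $e$. Set $h_k=1$ on vertical edges, and extend $h_k$ multiplicatively to paths. For a path $c$ from $v$ to $v'$ in the closed strip $k$, set
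\[
h(c)=\varepsilon_k(v)^{-1}h_k(c)\,\varepsilon_k(v').
\]
Here $\varepsilon_k(v)=U_{k-1,x}$ if $v=(x,k-1)$ and $k\geq2$, and $\varepsilon_k(v)=1$ otherwise. A path along the line of height $k$, from abscissa $x$ to abscissa $x'$, gets the value $U_{k,x}^{-1}U_{k,x'}$ from both adjacent strips. So $h$ is a well-defined multiplicative function on the graph.

For a face $F$ of the strip $k$, consider the following lasso. It goes from the origin up to $(0,k-1)$, along the bottom of the strip to the right side of the column of $F$, and up to the lower right corner of $F$. It then goes clockwise around $F$ and returns. If $e$ and $e'$ are the lower and upper sides of $F$, the value of $h$ on this lasso is $h_k(e)^{-1}h_k(e')=U_F$.

Treating the $U_F$ as free symbols, $h$ is thus a morphism from the group of reduced loops onto a free group of the same finite rank. Such a morphism is an isomorphism, so our lassos form a basis. By (Y1), the traces of $h$ along loops have the Yang--Mills law.

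A loop $l\in\mathrm L_{p,L}$ splits into at most $p(L+2)$ pieces, each of which is monotone and lies in one closed strip. On such a piece, $h_k$ is a short factor $U_k(I)^{\pm1}$, with $I\subset[j-L-1,j]$. Each nontrivial factor $\varepsilon_k$ can be written $U_{k-1,j}\,U_{k-1}([x,j])^{-1}$. A piece thus contributes at most five factors. Between two pieces in the same strip, the factors $\varepsilon_k$ cancel. A passage from the strip $k$ to the strip $k+1$ leaves one factor $U_{k,j}^{-1}$, and a passage in the other direction leaves one factor $U_{k,j}$. Since $l$ is closed, the long factors are balanced.
\end{proof}

\subsection{Yang--Mills measure with a potential in infinite volume}

\begin{proof}[Proof of Theorem \ref{D}]
Let $n=\lceil5p(L+2)\rceil$ and $r_0=r_n/(9(L+2))$. We first show that, if $\|V\|_1<\infty$ and $N\geq16$,
\begin{equation}\label{unif}
Z_N(z)\ne0,\qquad|W_N(l;z)|\le C(p,L,p_0,L_0)\qquad\text{for }z\in D_{r_0}.
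\end{equation}
Suppose that $V$ has finite support. Replace each loop, including $l$, by a fine inscribed polygon passing through the endpoints of its monotone arcs. This preserves the classes $\mathrm L_{p,L}$ and $\mathrm L_{p_0,L_0}$, and multiplies $\|V\|_{\rm loc}$ by at most $9$. After an integer translation, Lemma \ref{strips} applies. The total mass of the words of date $j$ with a factor of index $k$ is at most $9(L+2)$. So Theorem \ref{local} gives \eqref{unif} for the polygons. By (Y3) and Hurwitz's theorem, \eqref{unif} passes to the limit. It extends in the same way to all $V$ with $\|V\|_1<\infty$, by truncation.

The $m$-th Taylor coefficient of $W_N(l;\cdot)$ is
\[
\frac1{m!}\sum_{l_1,\dots,l_m}\Phi_N(l,l_1,\dots,l_m)\prod_iV(l_i).
\]
A cumulant vanishes if a straight line separates its loops into two nonempty families. We may therefore restrict the sum to loops in the square $\Lambda_m$ of half-side $L_0+mL$ centered at the base point of $l$. These loops have total mass at most $(2L_0+2mL+2)^2$, and each has length at most $2pL$. By Lemma \ref{iso}, the coefficient equals $P_m(N^{-2})$, where $P_m$ is analytic on $D_1$ and bounded by $e^{K(m+1)^2}$, with $K$ depending only on $p,L,p_0,L_0$.

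Together with \eqref{unif} and Proposition \ref{transfer}, this gives the expansion of $W_N$ on $D_r$, for $r=r_0/2$. The expansion of the free energy follows by integrating
\begin{equation}\label{der}
N^{-2}\partial_z\log Z_N(z)=\sum_{l}V(l)W_N(l;z).
\end{equation}
This proves (i).

For (ii), note that $P_m$ does not depend on $\Lambda$ as soon as $\Lambda\supset\Lambda_m$. By \eqref{unif} and Cauchy's estimate, $W_N(l;z)$ converges to a limit $W_N^\infty(l;z)$. The error on $D_r$ is at most $C2^{-m}$ when $\Lambda\supset\Lambda_m$, uniformly in $N$. The limit satisfies the hypotheses of Proposition \ref{transfer} with the same constants, so it has an expansion to all orders.

If $V$ is periodic, this error bound and \eqref{der} show that
\[
\frac{\log Z_N(z)}{|\Lambda|N^2}=\int_0^z\sum_{l\text{ based in }[0,1)^2}V(l)\,W_N^\infty(l;\zeta)\,d\zeta+O(1/\lambda),
\]
uniformly in $N\geq16$ and $z\in D_r$. The integral inherits the expansion of $W_N^\infty$.
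\end{proof}

\end{document}
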